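# Energy and entropy suffice: a short proof of global solvability in small-strain thermoviscoelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler (2026) proved that the Kelvin–Voigt system of thermoviscoelasticity with inertia has global generalized solutions for large data in every dimension $n\ge2$. The cornerstone of his proof is a logarithmic refinement of the entropy inequality, which yields an $L\log L$ bound for the strain rate. We prove the same theorem from the classical energy and entropy balances alone. One integration by parts replaces the refined estimate. A Galerkin scheme whose temperature stays between two constants replaces the parabolic regularization. The proof works on Lipschitz domains. A final section recovers Winkler's companion results on the absence of a defect measure and on stabilization.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $Q_T=\Omega\times(0,T)$. Let $\mathbb C$ and $\mathbb D$ be self-adjoint positive definite linear maps on the symmetric $n\times n$ matrices, let $B$ be a symmetric matrix, and let $D>0$. Write $\nabla^sw=\frac12(\nabla w+\nabla w^T)$ and $q(A)=\mathbb DA:A$. We consider

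$$
\begin{aligned}
u_{tt}&=\operatorname{div}\big(\mathbb D\nabla^su_t+\mathbb C\nabla^su-\Theta B\big)+f,\\
\kappa(\Theta)\Theta_t&=D\Delta\Theta+q(\nabla^su_t)-\Theta B:\nabla^su_t+g,
\end{aligned}\tag{1}
$$

with $u=0$ and $\partial_\nu\Theta=0$ on $\partial\Omega$, and $(u,u_t,\Theta)=(u_0,v_0,\Theta_0)$ at $t=0$.

The heat capacity $\kappa$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$. Put

$$
K(s)=\int_0^s\kappa(\sigma)\,d\sigma,\qquad \ell(s)=\int_1^s\frac{\kappa(\sigma)}\sigma\,d\sigma,\qquad K_h(s)=\int_0^s\kappa(\sigma)h(\sigma)\,d\sigma .
$$

Thus $\ell(0)\in[-\infty,0)$ and $\ell\le K$. Throughout, the data satisfy

$$
\begin{gathered}
f\in L^1_{\rm loc}([0,\infty);L^2),\qquad 0\le g\in L^1_{\rm loc}([0,\infty);L^1),\qquad u_0\in H^1_0,\qquad v_0\in L^2,\\
\Theta_0\ge0,\qquad \Theta_0\not\equiv0,\qquad K(\Theta_0)\in L^1,\qquad \ell(\Theta_0)\in L^1 .
\end{gathered}
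$$

Unless indicated otherwise, function spaces and $\int$ refer to $\Omega$, and $\iint$ refers to $\Omega\times(0,\infty)$. The total energy is

$$
\mathcal F(u,v,\theta)=\int\Big(\tfrac12|v|^2+\tfrac12\mathbb C\nabla^su:\nabla^su+K(\theta)\Big).
$$

**Definition** ([12, Definition 2.1]). A pair $(u,\Theta)$ with $\Theta\ge0$ is a *generalized solution* of (1) if there are a number $a>0$ and a weak-$*$ measurable family $(\mu(t))_{t>0}$ of nonnegative Radon measures on $\overline\Omega$ with the following four properties.

**(R)** For every $T>0$ and every $\phi\in C^1_c([0,\infty))$,

$$
\begin{gathered}
u\in L^\infty(0,T;H^1_0),\qquad u_t\in L^\infty(0,T;L^2),\qquad \nabla^su_t,\ \Theta\in L^1(Q_T),\\
K(\Theta)\in L^\infty(0,T;L^1),\qquad \nabla\phi(\Theta)\in L^2(Q_T),\qquad \mu(\cdot)(\overline\Omega)\in L^\infty(0,T).
\end{gathered}
$$

**(M)** For every $\varphi\in C_c^\infty(\Omega\times[0,\infty);\mathbb R^n)$,

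$$
\begin{aligned}
&\iint u\cdot\varphi_{tt}+\int u_0\cdot\varphi_t(0)-\int v_0\cdot\varphi(0)
+\iint\big(\mathbb D\nabla^su_t+\mathbb C\nabla^su-\Theta B\big):\nabla\varphi\\
&\qquad=\int_0^\infty\!\!\int_{\overline\Omega}B:\nabla\varphi\,d\mu(t)\,dt+\iint f\cdot\varphi .
\end{aligned}
$$

**(H)** For every nonincreasing $h\in C_c^\infty([0,\infty))$ and every $0\le\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$,

$$
\begin{aligned}
-\iint K_h(\Theta)\varphi_t-\int K_h(\Theta_0)\varphi(0)\ \ge\ &-D\iint\big(h'(\Theta)|\nabla\Theta|^2\varphi+h(\Theta)\nabla\Theta\cdot\nabla\varphi\big)\\
&+\iint h(\Theta)\big(q(\nabla^su_t)-\Theta B:\nabla^su_t+g\big)\varphi .
\end{aligned}
$$

**(E)** For a.e. $t>0$,

$$
\mathcal F(u,u_t,\Theta)(t)+a\,\mu(t)(\overline\Omega)\le\mathcal F(u_0,v_0,\Theta_0)+\int_0^t\!\!\int(f\cdot u_t+g).
$$

Our $h$ is the derivative of the concave renormalizing function in [12]. The gradient terms in (H) are read through the rule $\phi'(\Theta)\nabla\Theta=\nabla\phi(\Theta)$, with $\phi'=\sqrt{-h'}$ and $\phi'=h$.

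**Theorem 1** (Winkler [12, Theorem 1.1], for smooth $\Omega$). *Assume that*

$$
\liminf_{s\to\infty}\kappa(s)>0.\tag{A}
$$

*Then (1) has a generalized solution with $u\in C([0,\infty);L^2)$, $\Theta\in L^\infty_{\rm loc}([0,\infty);L^1)$ and $\Theta>0$ a.e.*

### 1.2 Previous work and what is new

Earlier global results in several dimensions needed further hypotheses, such as small data (Shibata [9]), or a weakened coupling or growing heat capacity (Blanchard–Guibé [1], Roubíček [8], Pawłow–Zajączkowski [7]). Cieślak, Muha and Trifunović [3] constructed solutions with a defect measure in the absence of viscosity. Winkler [12] was the first to treat (1) with constant $\kappa$ and general large data.

As far as I know, his is the only proof of Theorem 1. Fricke [5] uses the same construction to obtain lower bounds for $\Theta$. Ma and Guo [6] treat a related model with sublinear coupling.

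The main difficulty is the following. Energy and entropy bound $\Theta$ in $L^1$ and $\nabla^su_t/\sqrt\Theta$ in $L^2$. This bounds $\nabla^su_t$ only in $L^1$, so approximate strain rates might concentrate. The introduction of [12] observes that the two balances therefore seem insufficient. That paper introduces the refined entropy

$$
\int_0^\Theta\kappa(\sigma)\frac{\ln^2(\sigma+M)}{\sigma+M}\,d\sigma
$$

and deduces an $L\log L$ bound and weak $L^1$ compactness of the strain rates.

The proof given here differs in two ways.

1. **The two classical balances suffice.** Lemma 2 identifies the limit strain rate without any uniform integrability estimate for the approximations. This removes the refined entropy and the $L\log L$ estimate [12, Sections 4 and 6], as well as the weak $L^1$ arguments in the limit passage.
2. **The approximation needs only ordinary differential equations.** In Lemma 3 the temperature is confined to $[1/N,N+1]$, so $\kappa$, $K$ and $\ell$ need no regularization. This replaces the high-order parabolic system, analytic semigroups, Schauder estimates, fixed point theorem and continuation argument of [12, Sections 3 and 13.2].

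Sections 2–5 contain the whole proof of Theorem 1. Section 6 proves the other main results of [12].

Several ideas are borrowed. Galerkin approximation of the momentum equation alone is used in [3, 4]. Lemma 4, the compactness of truncated temperatures and the treatment of $\mu$ in (E) are condensed forms of arguments in [12]. Lemma 2 is modelled on the classical fact that a measure which is the divergence of an $L^2$ field does not charge sets of zero capacity; see [2]. No result of [12] is used.

### 1.3 Tools

Besides textbook facts, including Korn's inequality in $H^1_0$, the proof of Theorem 1 uses two statements.

**(P)** If $b_N\to b$ boundedly a.e. and $z_N\rightharpoonup z$ in $L^2$, then $b_Nz_N\rightharpoonup bz$ in $L^2$. Indeed, $b_N\psi\to b\psi$ in $L^2$ for each $\psi\in L^2$.

**(AL)** (Aubin–Lions–Simon [10, Corollary 4].) Let $X\subset Y\subset W$ be continuously embedded Banach spaces, with the first embedding compact. A bounded sequence in $L^2(0,T;X)$ whose time derivatives are bounded in $L^1(0,T;W)$ is relatively compact in $L^2(0,T;Y)$.

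## 2. Identifying the strain rate

**Lemma 2.** *Let $v_N\in L^2(0,T;H^1_0)$ and $\theta_N>0$. Suppose that $\theta_N$ is bounded in $L^1(Q_T)$, that $\ln\theta_N$ is bounded in $L^2(0,T;H^1)$, and that*

$$
\theta_N\to\Theta\ \text{ a.e.},\qquad v_N\rightharpoonup v\ \text{ in }L^2(Q_T),\qquad Z_N:=\frac{\nabla^sv_N}{\sqrt{\theta_N}}\rightharpoonup Z\ \text{ in }L^2(Q_T).
$$

*Then $\nabla^sv=\sqrt\Theta\,Z\in L^1(Q_T)$. More precisely, for every symmetric matrix field $\Psi\in C^1(\overline{Q_T})$,*

$$
\int_{Q_T}\big(\sqrt\Theta\,Z:\Psi+v\cdot\operatorname{div}\Psi\big)=0.\tag{2}
$$

*Proof.* Fatou's lemma gives $\Theta\in L^1(Q_T)$, so $\sqrt\Theta\,Z\in L^1(Q_T)$. Fix $\delta\in(0,\frac12)$ and put $\chi_N=(1+\theta_N)^{-\delta}$. Then $|\nabla\chi_N|\le\delta|\nabla\ln\theta_N|$. Since $v_N$ vanishes on $\partial\Omega$, integration by parts gives

$$
\Big|\int_{Q_T}\chi_N\big(\sqrt{\theta_N}\,Z_N:\Psi+v_N\cdot\operatorname{div}\Psi\big)\Big|
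=\Big|\int_{Q_T}v_N\cdot\Psi\nabla\chi_N\Big|\le C\delta,
$$

with $C$ independent of $N$ and $\delta$.

The functions $\chi_N$ and $\chi_N\sqrt{\theta_N}$ converge a.e. and are bounded in $L^p(Q_T)$ for $p=2/(1-2\delta)>2$. Hence they converge strongly in $L^2(Q_T)$, and

$$
\Big|\int_{Q_T}(1+\Theta)^{-\delta}\big(\sqrt\Theta\,Z:\Psi+v\cdot\operatorname{div}\Psi\big)\Big|\le C\delta .
$$

Let $\delta\to0$ and use dominated convergence. ∎

## 3. Approximate solutions

Choose finite-dimensional spaces $V_1\subset V_2\subset\dots\subset C_c^\infty(\Omega;\mathbb R^n)$ whose union is dense in $C_c^\infty(\Omega;\mathbb R^n)$ for the $C^1(\overline\Omega)$ norm. Choose $u_{0N},v_{0N}\in V_N$ with $u_{0N}\to u_0$ in $H^1_0$ and $v_{0N}\to v_0$ in $L^2$.

Next choose $\theta_{0N}\in H^1$ with $1/N\le\theta_{0N}\le N$ such that

$$
K(\theta_{0N})\to K(\Theta_0),\qquad \ell(\theta_{0N})\to\ell(\Theta_0)\qquad\text{in }L^1 .
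$$

To do so, first truncate $\Theta_0$ to $[1/N,N]$. The truncation lies between $\Theta_0$ and $1$, so dominated convergence applies. Then extend it by $1$ and mollify at a sufficiently small scale, using that $K$ and $\ell$ are Lipschitz on $[1/N,N]$.

By Young's inequality there is $c_0>0$ with $q(A)-sB:A\ge-c_0s^2$ for all symmetric $A$ and all real $s$. Put

$$
g_N=\min\{g,N\}+c_0N^{-2}.
$$

The small extra heating will keep the temperature above $1/N$. A cooling term $r$, active only above temperature $N$, will keep it below $N+1$.

**Lemma 3.** *For each $N\ge1$ there are $u\in W^{2,1}(0,N;V_N)$, $\theta\in H^1(Q_N)$ and $r\in L^\infty(Q_N)$ with the following properties, where $v=u_t$. The initial value of $(u,v,\theta)$ is $(u_{0N},v_{0N},\theta_{0N})$, and*

$$
1/N\le\theta\le N+1,\qquad r\ge0,\qquad r=0\ \text{ on }\{\theta\le N\}.\tag{3}
$$

*For a.e. $t\in(0,N)$, all $w\in V_N$ and all $\psi\in H^1$,*

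$$
\int v_t\cdot w+\int\big(\mathbb D\nabla^sv+\mathbb C\nabla^su-\theta B\big):\nabla w=\int f\cdot w,\tag{4}
$$

$$
\int\kappa(\theta)\theta_t\psi+D\int\nabla\theta\cdot\nabla\psi=\int\big(q(\nabla^sv)-\theta B:\nabla^sv+g_N-r\big)\psi .\tag{5}
$$

*Proof.* Let $\hat s$ be the point of $[1/N,N+1]$ nearest to $s\in\mathbb R$. In (4) and (5), replace each undifferentiated $\theta$ by $\hat\theta$, and set

$$
S=q(\nabla^sv)-\hat\theta B:\nabla^sv+g_N,\qquad r=(\hat\theta-N)_+\,S_+ .
$$

We solve this modified system and then show that $\theta=\hat\theta$.

*Existence.* Take increasing finite-dimensional spaces $W_m\subset H^1$ that contain $\theta_{0N}$ and have dense union. Restrict $\theta(t)$ and $\psi$ to $W_m$. Since $\kappa(\hat\theta)$ lies between two positive constants, the mass matrix is invertible. We obtain a system of ordinary differential equations, which is locally solvable by Carathéodory's theorem.

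The following bounds are independent of $m$. Equation (4) is a linear system in $V_N$, and $\hat\theta$ is bounded. Hence

$$
|u|+|v|\le C,\qquad |v_t|\le C(1+\|f(t)\|_2)
$$

in any norm of $V_N$. Consequently $S$ and $r$ are uniformly bounded. Testing (5) with $\theta_t$ now bounds $\theta_t$ in $L^2(Q_N)$ and $\theta$ in $L^\infty(0,N;H^1)$. In particular, the solutions exist on all of $[0,N]$.

Let $m\to\infty$ along a subsequence. By the Arzelà–Ascoli theorem, $u$ converges in $C^1([0,N];V_N)$. By Rellich's theorem, $\theta$ converges a.e. as well as weakly in $H^1(Q_N)$. Thus $\hat\theta$, $\kappa(\hat\theta)$, $S$ and $r$ converge boundedly a.e. We pass to the limit in the time-integrated equations, using (P) for $\kappa(\hat\theta)\theta_t$. The limit solves the modified system with the prescribed initial values.

*Bounds.* Where $\theta<1/N$ we have $r=0$ and $S\ge0$, by the choice of $g_N$. Where $\theta>N+1$ we have $S-r=S-S_+\le0$. Hence $(S-r)(\theta-\hat\theta)\le0$. Also $\nabla\theta\cdot\nabla(\theta-\hat\theta)\ge0$.

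The function $\Gamma(s)=\frac12\kappa(\hat s)(s-\hat s)^2$ has derivative $\kappa(\hat s)(s-\hat s)$. So the test function $\psi=\theta-\hat\theta$ gives $\frac d{dt}\int\Gamma(\theta)\le0$. Since $\Gamma(\theta_{0N})=0$, we conclude that $\theta=\hat\theta$. ∎

## 4. Energy and entropy

Denote these solutions by $u_N,v_N,\theta_N,r_N$, and put

$$
G_N=\nabla\ln\theta_N,\qquad Z_N=\nabla^sv_N/\sqrt{\theta_N}.
$$

Fix $T$ and let $N\ge T$. Constants $C$ may depend on $T$ but not on $N$.

**Energy.** Add (4) with $w=v_N$ to (5) with $\psi=1$. This gives

$$
\mathcal F(u_N,v_N,\theta_N)(t)+\int_0^t\!\!\int r_N=\mathcal F(u_{0N},v_{0N},\theta_{0N})+\int_0^t\!\!\int(f\cdot v_N+g_N).\tag{6}
$$

Since $\|v_N\|_2\le1+\mathcal F(u_N,v_N,\theta_N)$, the inequalities of Gronwall and Korn yield

$$
\sup_{t\le T}\Big(\|u_N\|_{H^1}+\|v_N\|_2+\int K(\theta_N)\Big)+\int_{Q_T}r_N\le C.\tag{7}
$$

**Entropy.** Take $\psi=1/\theta_N$ in (5). We have $\int B:\nabla^sv_N=0$ and $g_N\ge0$, and (3) gives $r_N/\theta_N\le r_N/N$. Hence, for $0\le s\le t\le T$,

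$$
\int\ell(\theta_N(s))+\int_s^t\!\!\int\big(D|G_N|^2+q(Z_N)\big)\le\int\ell(\theta_N(t))+\frac CN.\tag{8}
$$

Taking $s=0$ and using $\ell\le K$, we see that $G_N$ and $Z_N$ are bounded in $L^2(Q_T)$.

The next lemma controls $\ln\theta_N$ itself. It needs only $K(\infty)=\infty$, which follows from (A).

**Lemma 4.** *Let $\Lambda>0$ and $\lambda>|\Omega|\ell(0)$. There is a constant $C$ such that every $\theta>0$ with $\ln\theta\in H^1$, $\int K(\theta)\le\Lambda$ and $\int\ell(\theta)\ge\lambda$ satisfies*

$$
\|\ln\theta\|_{H^1}\le C\big(1+\|\nabla\ln\theta\|_2\big).
$$

*Proof.* Choose $b>0$ with $2\gamma:=\lambda-|\Omega|\ell(b)>0$. Since $\ell'(s)/K'(s)=1/s$ and $K(\infty)=\infty$, l'Hôpital's rule gives $M>b$ with $\ell(s)-\ell(b)\le\gamma K(s)/\Lambda$ for $s>M$. For $E=\{b\le\theta\le M\}$ we obtain

$$
2\gamma\le\int\big(\ell(\theta)-\ell(b)\big)\le\big(\ell(M)-\ell(b)\big)|E|+\gamma .
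$$

So $|E|$ has a fixed positive lower bound, and $y=\ln\theta$ has a fixed bound on $E$. The mean $\bar y$ of $y$ over $\Omega$ satisfies $|E|^{1/2}|\bar y|\le\|y-\bar y\|_2+\|y\|_{L^2(E)}$. Poincaré's inequality completes the proof. ∎

Since $\Theta_0\not\equiv0$ and $\ell$ is strictly increasing, we can fix $\lambda$ with $|\Omega|\ell(0)<\lambda<\int\ell(\Theta_0)$. By (7) and (8), Lemma 4 applies to $\theta_N(t)$ for all $t\le T$ once $N$ is large. Therefore

$$
\|\ln\theta_N\|_{L^2(0,T;H^1)}+\|Z_N\|_{L^2(Q_T)}\le C.\tag{9}
$$

## 5. Proof of Theorem 1

Subsequences are chosen diagonally, so that each convergence below holds for every $T$.

**Step 1. Pointwise convergence and positivity of the temperature.** Let $h\in C_c^\infty([0,\infty))$. For large $N$ we have $h(\theta_N)r_N=0$, by (3). Test (5) with $h(\theta_N)\psi$, where $\psi\in W^{1,n+1}\subset H^1\cap L^\infty$:

$$
\begin{aligned}
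\int\partial_tK_h(\theta_N)\,\psi={}&\int\Big[-D\theta_N^2h'(\theta_N)|G_N|^2+\theta_Nh(\theta_N)\,q(Z_N)\Big]\psi\\
&+\int h(\theta_N)\Big[\big(g_N-\theta_N^{3/2}B:Z_N\big)\psi-D\theta_NG_N\cdot\nabla\psi\Big].
\end{aligned}\tag{10}
$$

All coefficients depending on $\theta_N$ on the right are bounded, because $h$ has compact support. By (9), $\partial_tK_h(\theta_N)$ is bounded in $L^1(0,T;(W^{1,n+1})^*)$. Moreover, $K_h(\theta_N)$ is bounded in $L^2(0,T;H^1)$. By (AL), a subsequence of $K_h(\theta_N)$ converges a.e.

For each $k\in\mathbb N$, apply this with some $h\ge0$ equal to $1$ on $[0,k]$. Then $\min\{K_h(s),K(k)\}=K(\min\{s,k\})$, so $\min\{\theta_N,k\}$ converges a.e. Hence $\theta_N\to\Theta$ a.e., for some $\Theta$ with values in $[0,\infty]$. By (9) and Fatou's lemma, $\ln\Theta\in L^2(Q_T)$. Thus $0<\Theta<\infty$ a.e.

**Step 2. Weak limits and (R).** By (7) and (9), we may assume that

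$$
\begin{gathered}
u_N\overset*\rightharpoonup u\ \text{ in }L^\infty(0,T;H^1_0),\qquad v_N\overset*\rightharpoonup u_t\ \text{ in }L^\infty(0,T;L^2),\\
G_N\rightharpoonup G=\nabla\ln\Theta\quad\text{and}\quad Z_N\rightharpoonup Z\quad\text{in }L^2(Q_T).
\end{gathered}
$$

In particular, $u\in C([0,\infty);L^2)$.

Let $\phi\in C^1([0,\infty))$ have compactly supported derivative. Then $\phi\circ\exp$ is $C^1$ and Lipschitz, so $\nabla\phi(\Theta)=\phi'(\Theta)\Theta G\in L^2(Q_T)$. Thus $\nabla\Theta$ in (H) means $\Theta G$.

By (A), there is $a>0$ such that

$$
K(s)-as\ \text{ is bounded below on }[0,\infty).\tag{11}
$$

So $\theta_N$ is bounded in $L^\infty(0,T;L^1)$. By Fatou's lemma, $\Theta$ and $K(\Theta)$ belong to that space. Lemma 2 gives

$$
\nabla^su_t=\sqrt\Theta\,Z\in L^1(Q_T).\tag{12}
$$

We may also assume that $\theta_N\,dx$ converges weak-$*$ in the dual of $L^1(0,T;C(\overline\Omega))$. This dual consists of the essentially bounded, weak-$*$ measurable families of Radon measures on $\overline\Omega$. Write the limit as $\Theta\,dx+\mu$. Fatou's lemma, applied with nonnegative test functions, gives $\mu\ge0$. This proves (R).

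**Step 3. The momentum equation (M).** Let $\varphi\in C^2_c([0,\infty);V_k)$ and let $N$ be large. Take $w=\varphi(t)$ in (4) and integrate by parts twice in time. The viscous term satisfies

$$
\iint\mathbb D\nabla^sv_N:\nabla\varphi=-\iint v_N\cdot\operatorname{div}(\mathbb D\nabla^s\varphi)\ \longrightarrow\ \iint\mathbb D\nabla^su_t:\nabla\varphi .
$$

The other terms are linear and converge by Step 2. So (M) holds for these $\varphi$.

A general test function $\varphi$, vanishing for $t\ge T$, is a limit of such functions in $C^2([0,T];C^1(\overline\Omega))$. Indeed, approximate $\varphi_{tt}$ by piecewise affine functions of $t$ that have nodal values in $\bigcup_kV_k$ and vanish for $t\ge T$, and integrate twice from $T$. By (R), all terms of (M) are continuous in this norm.

**Step 4. The heat inequality (H).** Let $h$ and $\varphi$ be as in (H), so that $h\ge0$ and $h'\le0$. Take $\psi=\varphi(t)$ in (10) and integrate in time. The left side becomes

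$$
-\iint K_h(\theta_N)\varphi_t-\int K_h(\theta_{0N})\varphi(0).
$$

It converges to the left side of (H), because $K_h$ is bounded and $|K_h(s)-K_h(s')|\le\|h\|_\infty|K(s)-K(s')|$.

The time integral of the second line of (10) converges, by (P) and because $g_N\to g$ in $L^1(Q_T)$. The remaining term is

$$
\iint\big(|b_NG_N|^2+q(c_NZ_N)\big),\qquad b_N=\sqrt{-D\theta_N^2h'(\theta_N)\varphi},\quad c_N=\sqrt{\theta_Nh(\theta_N)\varphi}.
$$

The factors $b_N$ and $c_N$ converge boundedly a.e. By (P) and weak lower semicontinuity in $L^2$, the lower limit of this term is at least the same expression formed with $\Theta,G,Z$. Substituting $\Theta G=\nabla\Theta$ and (12) gives (H).

**Step 5. The energy inequality (E).** Drop the nonnegative term $\int_0^t\int r_N$ from (6) and integrate over a bounded time interval $I$. The right side of (6) converges to that of (E), pointwise and boundedly on $I$. On the left, the two quadratic terms are weakly lower semicontinuous.

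For the thermal term, write $K(\theta_N)=(K(\theta_N)-a\theta_N)+a\theta_N$. Fatou's lemma applies to the first summand by (11), and the second converges weak-$*$. Hence

$$
\liminf_{N\to\infty}\int_I\!\int K(\theta_N)\ge\int_I\Big(\int K(\Theta)+a\,\mu(t)(\overline\Omega)\Big)dt .
$$

Since $I$ is arbitrary, (E) holds for a.e. $t$. Theorem 1 is proved. ∎

## 6. The companion results

The same construction gives Theorems 1.2, 1.3 and 1.5 and Proposition 1.4 of [12]. Consider the condition

$$
\kappa(s)\ln s\to\infty\quad\text{if }n=2,\qquad\qquad \kappa(s)\to\infty\quad\text{if }n\ge3,\qquad\text{as }s\to\infty.\tag{B}
$$

**Theorem 5.** *(a) Assume (B) in place of (A). Then (1) has a generalized solution with $\mu=0$, $u\in C([0,\infty);L^2)$ and $\Theta>0$ a.e. If (A) also holds, then $\Theta\in L^\infty_{\rm loc}([0,\infty);L^1)$.*

*(b) Assume (A) or (B), and let $f\in L^1(0,\infty;L^2)$ and $g\in L^1(0,\infty;L^1)$. For the solution constructed here there is a constant $\Theta_\infty>0$ such that, as $t\to\infty$,*

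$$
\int_t^{t+1}\!\!\int|\Theta-\Theta_\infty|^p\to0\quad(0<p<1),\qquad \int_t^{t+1}\!\!\int|u_t|\to0 .
$$

*Under (B), the first limit also holds for $p=1$, and $u(t)\to0$ in $L^2$.*

As in [12], the planar case rests on Trudinger's inequality [11]. For $n=2$ it states that there are $\alpha,C>0$ with $\int\exp(\alpha y^2/\|y\|_{H^1}^2)\le C$ for all nonzero $y\in H^1$. By Young's inequality, it implies

$$
\ln\int e^{2y}\le C\big(1+\|y\|_{H^1}^2\big).
$$

*Proof of (a).* Condition (B) implies $K(\infty)=\infty$, so Sections 3 and 4 and Step 1 are unchanged. We claim that all functions $\theta$ in Lemma 4 satisfy

$$
\int_{\{\theta>M\}}\theta\le\omega(M)\big(1+\|\nabla\ln\theta\|_2^2\big),\qquad\text{where }\omega(M)\to0\text{ as }M\to\infty.\tag{13}
$$

For $n\ge3$ this follows from $K(s)/s\to\infty$.

For $n=2$, l'Hôpital's rule gives $K(s)\ln s/s\to\infty$. Let $M\ge3$, $E=\{\theta>M\}$ and $m=\int_E\theta/\ln\theta$. Then $m\to0$ as $M\to\infty$, uniformly in $\theta$. If $m>0$, apply Jensen's inequality to the logarithm and the probability measure $\theta\,dx/(m\ln\theta)$ on $E$:

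$$
\frac1m\int_E\theta\le\ln\Big(\frac1m\int_E\frac{\theta^2}{\ln\theta}\Big)\le\ln\frac1m+C\big(1+\|\ln\theta\|_{H^1}^2\big).
$$

Multiplying by $m$ and using Lemma 4 proves (13).

By (9) and (13), $\theta_N$ is bounded and uniformly integrable in $L^1(Q_T)$. Vitali's theorem gives $\theta_N\to\Theta$ in $L^1(Q_T)$. Thus Lemma 2 applies, and Steps 2–4 give (R), (M) and (H) with $\mu=0$. In Step 5, apply Fatou's lemma directly to $K(\theta_N)$. The last assertion follows from (11). ∎

*Proof of (b).* We have $\int_{Q_N}g_N\le\iint g+c_0|\Omega|/N$, so the constants in (7) and (8) are now independent of $T$. Hence $G,Z\in L^2(\Omega\times(0,\infty))$, and $\int K(\Theta(t))\le\Lambda$ for some $\Lambda$ and a.e. $t$. Also $u(t)$ is bounded in $H^1_0$; by continuity in $L^2$, the bound holds for every $t$.

*The temperature.* For $\eta\in(0,1)$, splitting the integral that defines $\ell$ at $1/\eta$ gives

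$$
|\ell(s)|\le C_\eta|\ln s|+\eta K(s).\tag{14}
$$

By (7), (9), (14) and Vitali's theorem, $\ell(\theta_N)\to\ell(\Theta)$ in $L^1(Q_T)$. Pass to the limit in (8), and discard a null set of times from now on. Then $t\mapsto\int\ell(\Theta(t))$ is nondecreasing and lies between $\int\ell(\Theta_0)$ and $\Lambda$. Let $L$ be its limit. Lemma 4 applies to $\Theta(t)$ with constants independent of $t$.

Consider any sequence $t_j\to\infty$ with $\|G(t_j)\|_2\to0$. Such sequences exist. By Lemma 4 and Poincaré's inequality, a subsequence of $\ln\Theta(t_j)$ converges in $H^1$ and a.e. to a constant $c$. By (14) and Vitali's theorem, $|\Omega|\ell(e^c)=L$. This equation determines $c$ uniquely. Put $\Theta_\infty=e^c$.

It follows that for each $\eta>0$ there is $\delta>0$ such that $\|\ln\Theta(t)-c\|_2\le\eta$ whenever $t>1/\delta$ and $\|G(t)\|_2<\delta$. The measure of $\{s\in(t,t+1):\|G(s)\|_2\ge\delta\}$ tends to $0$ as $t\to\infty$. Therefore the translates $\Theta(\cdot,t+\cdot)$ converge to $\Theta_\infty$ in measure on $Q_1$.

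Under (A), these translates are bounded in $L^1(Q_1)$ by (11). Under (B), they are bounded and uniformly integrable by (13). Vitali's theorem gives the assertions on $\Theta$.

*The velocity.* In (2), $\Psi$ need not vanish on $\partial\Omega$. So $\partial_i(u_t)_i=\sqrt\Theta\,Z_{ii}$ remains true on $\mathbb R^n\times(0,\infty)$ after extension by zero. Integrating along coordinate lines and using the Cauchy–Schwarz inequality, we obtain

$$
\int_t^{t+1}\!\!\int|u_t|\le C\int_t^{t+1}\!\!\int|\nabla^su_t|\le C\|Z\|_{L^2(\Omega\times(t,t+1))}\to0.\tag{15}
$$

*The displacement.* Assume (B) and let $t_j\to\infty$. Along a subsequence, $u(t_j)$ converges in $L^2$ to some $u_\infty\in H^1_0$. By (15), $u(t_j+s)\to u_\infty$ in $L^1$, uniformly for $s\in[0,1]$.

Test (M) with $\zeta(t-t_j)w(x)$, where $w\in C_c^\infty(\Omega;\mathbb R^n)$, $\zeta\in C_c^\infty(0,1)$ and $\int_0^1\zeta=1$. The inertial term tends to $0$ because $\int_0^1\zeta''=0$. The viscous term tends to $0$ by (15), and the force term does so by the integrability of $f$. The thermal term tends to $-\Theta_\infty\int B:\nabla w=0$. Only the elastic term remains, and it gives

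$$
\int\mathbb C\nabla^su_\infty:\nabla w=0 .
$$

By density and Korn's inequality, $u_\infty=0$. Hence $u(t)\to0$ in $L^2$. ∎
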